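# Exact Summation of Running Coupling Duality at Small $x$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the series of running coupling corrections to the duality between BFKL and DGLAP evolution diverges, and we sum it. For the complete leading-order kernel with one-loop running, and any real $N$ above the BFKL intercept, we determine the large-order behaviour of the series, including its normalization. We prove that the series is Borel summable to the exact anomalous dimension, with no renormalon ambiguity, and that the sum describes infrared-regularized solutions up to terms of order $\Lambda^2/Q^2$. Below the intercept we obtain two-sided bounds, valid at any coupling, on the real zero of the solution which replaces the BFKL branch point.

## 1. Running coupling at small $x$

The HERA structure function data reach well into the region where $\alpha_s\ln(1/x)$ is of order one, so a theory of their scaling violations must sum logarithms of $x$ and $Q^2$ together. Duality makes this possible: with suitably related kernels, the BFKL and DGLAP equations have the same leading-twist solutions. When the coupling runs, the relation between the kernels acquires a series of corrections in powers of $\beta_0\alpha_s$ at fixed $\alpha_s/N$. Forte and Ball [1] gave the first two, of which the first was known from [2]. The series exists to all orders [3], and it can be generated algebraically for any kernel and $\beta$ function [4].

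These results concern a formal series. In applications, including the most recent ones, it is resummed by solving the evolution equation for an approximate kernel in terms of special functions [3,8,9]. For the complete leading-order kernel an integral solution has long been known [5], and its factorization has been studied analytically and numerically [3,6,7]. Thorne [6] expanded this solution in powers of $\alpha_s$ at fixed $N$. That expansion has infrared renormalons, and it misses a term of order $\Lambda^2/Q^2$ which must be supplied separately. Borel singularities of small $x$ evolution were also studied in [10].

To our knowledge, it has not been established for the BFKL kernel itself how the duality series behaves at high orders, or whether it determines an anomalous dimension at finite coupling. We answer both questions here, in the setting in which the corrections of [1] were derived.

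## 2. Duality

Let $t=\ln(Q^2/\Lambda^2)$, $\alpha_s=1/(\beta_0t)$ and $\bar\alpha_s=C_A\alpha_s/\pi$. For real $N>0$ define

$$r=\frac N{\bar\alpha_s},\qquad a=\frac{C_A}{\pi\beta_0N}=\frac tr. \tag{1}$$

An expansion in $\beta_0\alpha_s$ at fixed $\alpha_s/N$ is thus an expansion in $1/a$ at fixed $r$. The homogeneous running coupling BFKL equation is $tG=a\chi(\partial_t)G$, with

$$\chi(M)=2\psi(1)-\psi(M)-\psi(1-M)=\sum_{k\ge0}\Big[\frac1{M+k}+\frac1{k+1-M}-\frac2{k+1}\Big]. \tag{2}$$

It is solved by [5]

$$G(N,t)=\int_{\mathcal C}\frac{dM}{2\pi i}\,e^{a\phi(M)},\qquad \phi(M)=rM-X(M), \tag{3}$$

$$X(M)=\int_{1/2}^M\chi(M')\,dM'=-2\gamma_E\big(M-\tfrac12\big)+\ln\frac{\Gamma(1-M)}{\Gamma(M)}.$$

The plane is cut along $(-\infty,0]$ and $[1,\infty)$, and $\mathcal C$ runs upwards along the rays $\arg(M-\frac12)=\pm3\pi/4$. We call $\gamma=\partial_t\ln G$ the exact anomalous dimension.

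For $r>r_c\equiv\chi(\frac12)=4\ln2$, the duality series is

$$\gamma\sim\gamma_s+\sum_{n\ge1}(\beta_0\alpha_s)^n\Delta\gamma_n(r),\qquad \chi(\gamma_s)=r,\quad 0<\gamma_s<\tfrac12. \tag{4}$$

Its coefficients are fixed recursively by inserting $\exp\int\gamma\,dt$ in the equation. They coincide with those of the saddle-point expansion of (3) (ref. [3], sect. 3). The first two are the corrections of [1]:

$$\Delta\gamma_1=-\frac{\chi\chi''}{2\chi'^2},\qquad \Delta\gamma_2=-\chi^2\,\frac{15\chi''^3-16\chi'\chi''\chi'''+3\chi'^2\chi''''}{24\chi'^5}, \tag{5}$$

evaluated at $\gamma_s$.

We shall prove four statements. The first three hold for every $r>r_c$.

**(I) Summability.** The series (4) is Borel summable, and for sufficiently small $\alpha_s$ its Borel integral converges and equals $\gamma$. For *every* $\alpha_s>0$,

$$\gamma=\frac{\int_0^\infty e^{-au}B_2(u)\,du}{\int_0^\infty e^{-au}B_1(u)\,du}, \tag{6}$$

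where $B_2$ and $B_1$ are the Borel transforms of the perturbative expansions of $\partial_tG$ and $G$, with a common factor removed. They are analytic in the plane cut along $(-\infty,-U]$ and $[V,\infty)\pm i\pi$, where $0<U<r<V$.

**(II) Divergence.** As $n\to\infty$,

$$\Delta\gamma_n=(-1)^n\,\frac{1-2\gamma_s}{2\pi}\,\frac{(n-1)!}{S^n}\Big[1+O\big(\tfrac1n\big)\Big],\qquad S=\frac Ur=\int_{\gamma_s}^{1-\gamma_s}\Big(1-\frac{\chi(M)}r\Big)dM. \tag{7}$$

**(III) Power accuracy.** Let $\mathcal G$ obey the BFKL equation for $t>t_0\ge0$, so that $J=(t-a\chi(\partial_t))\mathcal G$ vanishes there. The function $J$ contains the input and any infrared modification of the equation. Assume that $e^{-ct}\mathcal G$ and $e^{-ct}J$ are integrable for some $0<c\le\frac12$. Then there is a $t$-independent $C(N)$ such that, for $t\ge t_0+1$,

$$|\mathcal G-CG|+|\partial_t\mathcal G-C\partial_tG|\le K\,\|J\|\,\frac{\Lambda^2}{Q^2}\,G,\qquad \|J\|=\int|J|\,dt. \tag{8}$$

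Here $K$ depends only on $r$ and $t_0$, so the bound is uniform as $\alpha_s\to0$ at fixed $\alpha_s/N$.

**(IV) Small $N$.** Define

$$\Theta=\frac{A(r)}{r\beta_0\alpha_s},\qquad A(r)=\int_0^\infty\max\big\{\chi(\tfrac12+i\nu)-r,\,0\big\}\,d\nu. \tag{9}$$

For every $\alpha_s>0$, $G$ is positive when $\Theta\le\pi/2$. It has a largest real zero $N=N_0$, at which $\pi/2<\Theta<\pi$.

The proofs rest on the global properties of $\phi$, whose stationary points are the solutions of fixed coupling duality. We derive these first. Below, $K$ denotes constants independent of $a$ and $n$.

### 2.1 Fixed coupling

Write $M=m+i\nu$, and let $L$ be the quadrant $m<\frac12$, $\nu>0$. In $L$ we have $|M+k|<|k+1-M|$, so every term of (2) has negative imaginary part. Together with $X(1-M)=-X(M)$, this gives

$$\operatorname{Im}\phi'=-\operatorname{Im}\chi>0\ \text{ in }L,\qquad \phi(1-\bar M)=r-\overline{\phi(M)}. \tag{10}$$

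The same inequality shows that $\chi'<0$ on the real axis to the left of $\frac12$. For $r>r_c$, therefore, $\chi=r$ has one root $M_0=\gamma_s$ in $(0,\frac12)$, an anticollinear root $M_*=1-\gamma_s$, and one higher-twist root $M_1$ in $(-1,0)$. We set

$$\phi_0=\phi(M_0),\quad \kappa=-\chi'(M_0),\quad U=\phi(M_*)-\phi_0,\quad V=\phi_0-\operatorname{Re}\phi(M_1).$$

The boundary value of $\operatorname{Im}\phi$ from above is $0$ on $(0,1)$ and $-\pi$ on $(-1,0)$.

For $\nu>0$ the reflection formula gives

$$X=2\ln\Gamma(1-M)-(2\gamma_E+i\pi)(M-\tfrac12)-\ln2\pi+\ln(1-e^{2\pi iM}).$$

By Stirling's formula, as $M\to\infty$ with $m\le\frac12$,

$$\begin{aligned}&\phi=2M\ln|M|+O(|M|),\quad \chi=-2\ln|M|+O(1)&&(\nu\ge1),\\ &\operatorname{Im}\phi=-\pi|m|+O(\ln|m|)&&(\nu\text{ bounded}).\end{aligned} \tag{11}$$

It follows that at fixed $\nu>0$, $\operatorname{Im}\phi$ increases strictly with $m\le\frac12$, from $-\infty$ to

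$$H(\nu)=\int_0^\nu\big[r-\chi(\tfrac12+i\nu')\big]d\nu'.$$

The level set $\operatorname{Im}\phi=b$ in $L$ is thus a graph over the values of $\nu$ for which $H(\nu)>b$. Along it $d\nu=-\operatorname{Im}\phi'\,d\phi/|\phi'|^2$, so $\operatorname{Re}\phi$ decreases as $\nu$ increases. By (11), $\nu/|M|\to0$ and $\operatorname{Re}\phi\to-\infty$ as $\nu\to\infty$.

Equation (2) shows that $\chi(\frac12+i\nu)$ decreases with $\nu>0$. For $r>r_c$, $H$ then increases from $0$ to $\infty$, and the level curves are as follows.

- For $b>0$, the graph joins its mirror image on $m=\frac12$. The union is mapped one-to-one onto the line $\operatorname{Im}\phi=b$.
- For $b=0$, the graph $\mathcal C_0$ starts at $M_0$, because $\operatorname{Im}\phi=\nu[r-\chi(m)]+O(\nu^3)$. It is mapped onto $(-\infty,\phi_0)$. Its mirror image $\mathcal C_*$ starts at $M_*$.
- For $-\pi<b<0$, the graph starts at $M=0$, where $\operatorname{Re}\phi\to+\infty$. It is mapped onto the whole line.
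- For $b=-\pi$, the graph $\mathcal C_1$ starts at $M_1$.

Let $D$ be the part of the upper half-plane bounded by $\mathcal C_1$, $[M_1,M_*]$ and $\mathcal C_*$. We have shown that $\phi-\phi_0$ maps $D$ conformally onto

$$\Pi=\{\zeta:\operatorname{Im}\zeta>-\pi\}\setminus[0,\infty).$$

We also need three inequalities:

$$0<U<r,\qquad V>r+\tfrac14,\qquad \operatorname{Re}X<0\ \text{ on }(-1,0). \tag{12}$$

The first follows from $0<\chi<r$ on $(M_0,M_*)$. For the other two, the recurrence of the gamma function gives

$$\operatorname{Re}X(m-1)=X(m)+2\gamma_E+2\ln(1-m),\qquad 0<m<1.$$

Since $M_1$ minimizes $\operatorname{Re}\phi$ on $(-1,0)$,

$$V-r\ge2\gamma_E+2\ln(1-m)-[\phi(m)-\phi_0].$$

Choose $m=\min(M_0,\frac13)$. The first two terms add up to more than $0.34$. The bracket is at most $[\chi(\frac13)-r_c]/6=(3\ln3-4\ln2)/6<0.09$. This proves the second inequality.

For the third, put $m=\frac12-s$ and use $0.885<\Gamma\le1$ on $[1,2]$:

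$$e^{\operatorname{Re}X(m-1)}=\frac{1-4s^2}4\,e^{2\gamma_E(1+s)}\,\frac{\Gamma(\frac32+s)}{\Gamma(\frac32-s)}\le\frac{e^{2\gamma_E+\gamma_E^2/4}}{4\times0.885}<0.98.$$

### 2.2 Running coupling

By (11), $\mathcal C$ can be deformed into $\mathcal C_0$ and its conjugate. Putting $\phi=\phi_0-u$ on $\mathcal C_0$,

$$G=\frac{e^{a\phi_0}}\pi\int_{\mathcal C_0}e^{-au}\,d\nu>0,\qquad G=\frac{e^{a\phi_0}}{\sqrt{2\pi a\kappa}}\,[1+O(1/a)]. \tag{13}$$

The positivity also holds at $r=r_c$, where $\mathcal C_0$ starts at $M=\frac12$.

The high orders of a saddle-point expansion are governed by the adjacent saddles [11]. Here the logarithm at $M=0$ also produces copies of $M_0$ on other sheets, at $u=\pm2\pi i$. These are closer than $M_*$ whenever $U>2\pi$, yet they do not affect the anomalous dimension. We remove them exactly by mapping the problem onto that of the kernel $1/M$, for which $G$ is proportional to $1/\Gamma(a)$. Such mappings are familiar from the asymptotics of the incomplete gamma function [12].

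The function $\eta(w)=w-1-\ln w$ maps the upper half-plane conformally onto $\Pi$, as one sees from its level curves $\operatorname{Im}w-\arg w=b$. Hence

$$\phi(M(w))-\phi_0=\eta(w) \tag{14}$$

defines a conformal map of the upper half-plane onto the Jordan domain $D$. By Carathéodory's theorem it extends to a homeomorphism of the boundaries.

Following the boundary, we find $M(0)=0$ and $M(1)=M_0$. We also find $M(w_*)=M_*$ and $M(w_1)=M_1$, where $w_*>1$ and $w_1<0$ are fixed by $\eta(w_*)=U$ and $\operatorname{Re}\eta(w_1)=-V$. Since $M(w)$ is real on $(w_1,w_*)$, it extends by reflection to a univalent function on the plane cut along

$$I=(-\infty,w_1]\cup[w_*,\infty).$$

The two cuts are mapped onto $\mathcal C_1$ and $\mathcal C_*$. By (10) and (11), the part of $D$ with $\nu\le1$ is bounded, and $|\phi|\ge|M|$ at large $|M|$ in the rest of $D$. Thus $|M(w)|\le K(1+|w|)$.

Let $G_j$, for $j=0,1,2$, be the integral (3) with a factor $M^{j-1}$ inserted. Then $G_1=G$, $G_2=\partial_tG$, and $G_0$ is the integrated distribution, with $\partial_tG_0=G$. Changing variables to $w$,

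$$G_j=\frac{e^{a(\phi_0-1)}a^{a-1}}{\Gamma(a)}\,F_j,\qquad F_j=\langle M^{j-1}M'\rangle, \tag{15}$$

$$\langle f\rangle\equiv\Gamma(a)\,a^{1-a}\int_{\mathcal W}\frac{dw}{2\pi i}\,e^{aw}w^{-a}f(w).$$

Here $\mathcal W$ is the contour $w=\theta\cot\theta+i\theta$, $|\theta|<\pi$, which stays a finite distance from $I$. Hankel's formula gives $\langle1\rangle=\langle1/w\rangle=1$ and $\langle w\rangle=1-1/a$. The prefactor in (15) cancels in $\gamma=F_2/F_1$.

## 3. Resummation

We now write $F_j$ as a dispersion integral over the two cuts of $M(w)$. Each point of a cut contributes a function whose Borel transform is known in closed form.

### 3.1 The Borel sum

Put $f_0=\ln(M/w)$, $f_1=M$ and $f_2=M^2/2$, so that $F_j=\delta_{j0}+\langle f_j'\rangle$. These functions are analytic off $I$, continuous up to it, and $O(w^2)$ at infinity. Cauchy's formula with three subtractions, differentiated once, gives

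$$f_j'(w)=p_j+q_jw+\int_Idz\,\sigma_j(z)\Big[\frac1{(z-w)^2}-\frac1{z^2}-\frac{2w}{z^3}\Big], \tag{16}$$

where $p_j,q_j$ are constants and $\sigma_j(z)=\operatorname{Im}f_j(z+i0)/\pi=O(z^2)$. On $\mathcal W$ the bracket is bounded by $z^{-4}$ times a polynomial in $|w|$, so we may average under the integral.

To compute $y(z)=\langle(z-w)^{-1}\rangle$, integrate the derivative of $e^{aw}w^{1-a}/(z-w)$ along $\mathcal W$. This yields

$$y'=a\tilde\eta'(z)\,y-\frac az,\qquad \tilde\eta(z)\equiv z-1-\ln|z|.$$

The function $y$ is bounded as $z\to+\infty$ and as $z\to0^-$, while the homogeneous solution $e^{a\tilde\eta}$ is not. Therefore

$$y(z)=a\int_z^{\infty\text{ or }0}\frac{dv}v\,e^{-a[\tilde\eta(v)-\tilde\eta(z)]}=a\int_0^\infty du\,e^{-au}\,h_\pm\big(u+\tilde\eta(z)\big), \tag{17}$$

for $z>1$ and $z<0$ respectively. Here $h_\pm(\zeta)=1/(v-1)$, where $v$ is the solution of $\tilde\eta(v)=\zeta$ with $v>1$ for $h_+$ and $v<0$ for $h_-$.

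The analytic continuation of $h_\pm$ follows from the mapping of the upper half-plane onto $\Pi$, and reflection. The function $h_+$ is analytic off $(-\infty,0]$. For $h_-$ the equation continues to $\eta(v)+i\pi=\zeta$, so $h_-$ is analytic off $[0,\infty)\pm i\pi$. In both cases $dv/d\zeta=v/(v-1)$, whence

$$h_\pm'''=-\frac{v(6v^2+8v+1)}{(v-1)^7}. \tag{18}$$

Away from the branch points this is $O((1+|v|)^{-4})$. Moreover, $|v|$ grows linearly with $|\zeta|$ for $h_+$, and with $-\operatorname{Re}\zeta$ for $h_-$.

Now use $\langle(z-w)^{-2}\rangle=-y'(z)$ in (16). The Borel transform of the averaged bracket is

$$-\tilde\eta'(z)\,h_\pm'\big(u+\tilde\eta(z)\big)-z^{-2}-2(1-u)z^{-3}.$$

At $u=0$ its value and its first $u$-derivative are

$$\frac1{(z-1)^2}-\frac1{z^2}-\frac2{z^3},\qquad \frac2{z^3}-\frac{2z+1}{(z-1)^4},$$

both of order $z^{-4}$. Its second derivative is controlled by (18). Its modulus, integrated against $|\sigma_j|$, is therefore polynomially bounded in $u\ge0$, and the $z$ and $u$ integrals can be exchanged. For all $a>0$ we obtain

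$$F_j=a\int_0^\infty e^{-au}B_j(u)\,du,$$

$$B_j''(u)=-\int_U^\infty d\zeta\,\sigma_j^+(\zeta)\,h_+'''(u+\zeta)-\int_V^\infty d\zeta\,\sigma_j^-(\zeta)\,h_-'''(u-\zeta). \tag{19}$$

Here $\sigma_j^+(\zeta)$ is $\sigma_j$ at the point of $\mathcal C_*$ where $\phi=\phi_0+\zeta$, and $\sigma_j^-(\zeta)$ is $\sigma_j$ at the point of $\mathcal C_1$ where $\phi=\phi_0-\zeta-i\pi$.

By (18) the integrals converge locally uniformly. The first is analytic off $(-\infty,-U]$, and the second off $[V,\infty)\pm i\pi$. Both are $O((1+|u|)^3)$ in the half-strip $\Sigma$ given by $\operatorname{Re}u\ge-U/2$, $|\operatorname{Im}u|\le1$. By Watson's lemma, $F_j\sim\sum_nF_{j,n}a^{-n}$ with $F_{j,n}=B_j^{(n)}(0)$. Laplace's method gives $F_{j,0}=M_0^{j-1}\kappa^{-1/2}$. This proves (6).

It remains to take the ratio. Let $k=B_1'/B_1(0)$, so that $F_1/B_1(0)-1$ is the Laplace transform of $k$. On the convex set $\Sigma$ we have $|k|\le Ke^{|u|}$, so the convolution powers of $k$ obey

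$$|k^{*n}(u)|\le\frac{K^n|u|^{n-1}}{(n-1)!}\,e^{|u|}.$$

Thus $\sum_{n\ge1}(-k)^{*n}$ is analytic and exponentially bounded in $\Sigma$. For $a>K+1$ its Laplace transform is $B_1(0)/F_1-1$. One more convolution multiplies this by $F_2$. Hence $\gamma$ is the Laplace transform of the Borel transform of its own expansion, which completes the proof of (I).

### 3.2 Large orders

By (12), the second term of (19) is analytic in a disc of radius larger than $U$. Its contribution to $F_{j,n}$ is therefore exponentially small compared with $(n-1)!\,U^{-n}$.

For the first term, Cauchy's formula gives

$$h_+(\zeta)=\int_0^\infty\frac{\rho(s)\,ds}{\zeta+s},\qquad \rho(s)=\frac{\operatorname{Im}v}{\pi|v-1|^2},$$

where $v$ is the point on the upper half of $\mathcal W$ with $\eta(v)=-s$. At large $s$, $\rho=O(s^{-2})$. The contribution to $F_{j,n}$, for $n\ge2$, is then

$$(-1)^n(n+1)!\int_0^\infty\frac{\tau_j(p)\,dp}{(U+p)^{n+2}},\qquad \tau_j(p)=\int_0^p\sigma_j^+(U+q)\,\rho(p-q)\,dq. \tag{20}$$

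Expand about the saddles $w=1$ and $M=M_*$, where $\eta''=1$ and $\phi''=-\kappa$. The local inverses are power series with real coefficients in $i\sqrt s$ and $i\sqrt q$, so

$$\rho(s)=\frac{1+O(s)}{\pi\sqrt{2s}},\qquad \sigma_j^+(U+q)=\frac{M_*^{j-1}}\pi\sqrt{\frac{2q}\kappa}\,[1+O(q)].$$

It follows that $\tau_j(p)=M_*^{j-1}p\,[1+O(p)]/(2\pi\sqrt\kappa)$ at small $p$. At large $p$ it is polynomially bounded. With $e_n=(n-1)!\,U^{-n}$, eq. (20) gives

$$F_{j,n}=(-1)^n\,\frac{M_*^{j-1}}{2\pi\sqrt\kappa}\,e_n\,[1+O(1/n)]. \tag{21}$$

We take the ratio by a standard argument [13]. The coefficients of $\gamma\sim\sum g_na^{-n}$ obey $g_0=M_0$ and

$$F_{1,0}\,g_n=F_{2,n}-M_0F_{1,n}-\sum_{l=1}^{n-1}g_lF_{1,n-l}.$$

Since $\sum_{l=1}^{n-1}e_le_{n-l}\le3e_n/(n-1)$, induction gives $g_n=O(e_n)$. The last sum is then $O(e_n/n)$, and

$$g_n=(-1)^n\,\frac{M_*-M_0}{2\pi}\,e_n\,[1+O(1/n)].$$

As $\Delta\gamma_n=r^ng_n$, this proves (II).

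The same steps apply to $F_1/F_0$, the anomalous dimension of the integrated distribution. Its series is also Borel summable to the exact result, and its coefficients obey (7) with an extra factor $\gamma_s/(1-\gamma_s)$.

### 3.3 Power corrections

To prove (III) we start from the known decomposition of the Mellin-space solution [3,5,6]. The new step is to bound the remainder uniformly in $a$.

On the line $m=c$, the transforms $\hat{\mathcal G}=\int e^{-Mt}\mathcal G\,dt$ and $\hat J$ obey $-\hat{\mathcal G}'-a\chi\hat{\mathcal G}=\hat J$. Hence, for some constant $C$,

$$\hat{\mathcal G}=Ce^{-aX}-\Phi,\qquad \Phi(M)=e^{-aX(M)}\int_0^Me^{aX(M')}\hat J(M')\,dM'. \tag{22}$$

The function $\hat J$ is analytic for $m<c$, and $|\hat J|\le\|J\|e^{-mt_0}$ for $m\le0$. Near the origin $e^{aX}$ is $M^a$ times a nonvanishing analytic function. So $\Phi$ is regular there, and is analytic for $m<c$ apart from a cut along $(-\infty,-1]$.

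By (11) we can choose $Y$ such that $\operatorname{Re}\chi<0$ for $m\le\frac12$, $|\nu|\ge Y$. In this region $\operatorname{Re}X$ increases towards the left, so the differential equation gives

$$|\hat{\mathcal G}(m+i\nu)|\le|\hat{\mathcal G}(c+i\nu)|+\int_m^c|\hat J(m'+i\nu)|\,dm'.$$

By the Riemann–Lebesgue lemma and dominated convergence, the integral of $e^{Mt}\hat{\mathcal G}$ along the half-line $m\le c$ then vanishes as $|\nu|\to\infty$, for $t>t_0$. The Mellin inversion contour can therefore be bent to the left along $\nu=\pm Y$.

The first term of (22) then gives $CG$. For the second term we move the vertical part of the contour to $m=M_1$. Along the resulting contour $\operatorname{Re}X$ increases away from $M_1$: on the vertical part by (10), and on the horizontal parts by the choice of $Y$.

Compute $\Phi(M)$ by integrating from $0$ to $M_1$ along the real axis, where $\operatorname{Re}X<0$ by (12), and then along the contour. With $\ell$ the arc length from $M_1$,

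$$|\Phi(M)|\le\|J\|\,e^{-mt_0}\,e^{-a\operatorname{Re}X(M_1)}\,(1+\ell).$$

Now integrate against $e^{Mt}$ or $Me^{Mt}$. For $t\ge t_0+1$, the left side of (8) is at most

$$K\|J\|\,e^{M_1t-a\operatorname{Re}X(M_1)}=K\|J\|\,e^{a(\phi_0-V)}.$$

By (13) this is at most $K\|J\|\sqrt a\,e^{-aV}G$. Since $V>r+\frac14$ and $e^{-ar}=\Lambda^2/Q^2$, statement (III) follows.

In particular, $\partial_t\ln\mathcal G$ differs from the Borel sum by $O\big((\|J\|/|C|)\,\Lambda^2/Q^2\big)$ whenever this quantity is small. The ratio $\|J\|/|C|$ is nonperturbative. It is large near zeros of $C(N)$, whose effect was discussed in [7].

### 3.4 Small $N$

For $r\ge r_c$ we have $\Theta=0$, and $G>0$ by (13). For $0<r<r_c$, let $\nu_r>0$ solve $\chi(\frac12+i\nu_r)=r$. Then $H$ has a unique minimum, $H(\nu_r)=-A$. The $k=0$ term of (2) shows that $\chi(\frac12+i)<r_c-\frac{16}5<0$. Hence $\nu_r<1$ and $0<A<r_c<\pi$.

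By sect. 2.1, the level curve $\operatorname{Im}\phi=-A$ starts at $M=0$, touches the line $m=\frac12$ only at $\frac12+i\nu_r$, and continues to infinity in $L$. Let $M_L(u)$ parametrize its upper part, and $M_R(u)$ the mirror image of its lower part, which ends at $M=1$. On both we take

$$\phi=\frac r2-iA-u,\qquad 0\le u<\infty.$$

For $u>0$, $M_L$ lies to the left of $\frac12+i\nu_r$ and above it, while $M_R$ lies to its right and below it.

Deform the upper half of $\mathcal C$ so that it runs along $[\frac12,1]$, then along $M_R$, then along $M_L$. The real segment cancels against its conjugate. After an integration by parts,

$$G=\frac{e^{t/2}}\pi\operatorname{Im}\big(e^{-iaA}Z\big),\qquad Z=a\int_0^\infty e^{-au}\,[M_L(u)-M_R(u)]\,du.$$

The integrand of $Z$ lies in the open second quadrant, so $Z$ does too. Since $aA=\Theta$, we have exactly

$$G=\frac{e^{t/2}|Z|}\pi\,\sin(\delta-\Theta),\qquad \frac\pi2<\delta\equiv\arg Z<\pi. \tag{23}$$

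At fixed coupling, $\Theta$ increases strictly from $0$ to $\infty$ as $r$ decreases from $r_c$ to $0$. Equation (23) gives $G>0$ for $\Theta\le\pi/2$ and $G<0$ at $\Theta=\pi$, which proves (IV).

More generally, every real zero lies in a window $(l+\frac12)\pi<\Theta<(l+1)\pi$ with $l=0,1,\dots$, and each window contains at least one. A zero is a pole of $\gamma$ unless $\partial_tG$ also vanishes there.

Semiclassical quantization conditions have long been used for the running coupling BFKL spectrum [5,14]. The bounds (23) involve no semiclassical approximation. At weak coupling the first Airy zero [3] corresponds to $\Theta\simeq2.38$, inside the first window.

## 4. Phenomenology

According to (7), the smallest term of the duality series occurs at $n\simeq St$. It is of order $(\Lambda^2/Q^2)^S$, up to a power of $t$. Since $S<1$, this is parametrically larger than the higher-twist correction in (8), and $S\to0$ as $N$ approaches the BFKL intercept. For example, with $\alpha_s=0.2$, $n_f=4$ and $N=1$, eq. (7) gives $S\simeq0.21$ and $St\simeq1.6$. This indicates that the two terms of [1] already exhaust the useful orders at HERA scales. The Borel sum removes this limitation, and it includes the $\Lambda^2/Q^2$ terms of (3) which had to be modelled in [6].

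The absence of an ambiguity has a simple origin. In the Borel variable $u/r$ conjugate to $t$, the cuts begin at

$$-S\qquad\text{and}\qquad \frac Vr\pm i\pi\frac{\bar\alpha_s}N.$$

As $\alpha_s/N\to0$ we have $dU/dr=1-2\gamma_s\to1$ and $dV/dr=\gamma_s-M_1\to1$. These points therefore tend to $-1$ and $+1$, the positions of the first ultraviolet and infrared renormalons. Summing the powers of $\alpha_s/N$ moves the infrared singularity off the integration path.

In [1] the position of the leading small $N$ singularity was a free parameter. Later work located the corresponding pole numerically or with approximate kernels [3,6–9]. For the kernel (2), statement (IV) bounds its position on the real axis analytically. One has $A=-(2\gamma_E+r)\nu_r-2\arg\Gamma(\frac12+i\nu_r)$, and for $\alpha_s=0.2$ and $n_f=4$ the bounds give

$$0.19<N_0<0.27,$$

to be compared with the fixed coupling intercept $0.53$.

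Our results concern the leading-order kernel, one-loop running and real $N$. We have not excluded complex zeros of $G$ to the right of $N_0$. Nor do we claim summability of the series obtained by inverting (4) term by term to $x$ space: the sum should be taken first, and then continued in $N$. Extending the argument to the next-to-leading kernel and two-loop running requires further work, because the Mellin-space equation is then no longer of first order.
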